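\documentclass[reqno,10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ques}[theo]{Question}
\newtheorem{conj}[theo]{Conjecture}

\newcommand{\X}{\mathsf{X}}
\newcommand{\Hil}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathrm{d}}
\DeclareMathOperator{\Len}{Len}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\pull}{pull}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\QDis}{QDis}
\DeclareMathOperator{\diam}{diam}
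\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\prox}{prox}

\title[On the theorems of Nash and Gromov]{On the theorems of Nash and Gromov\\ for metric spaces of finite Hausdorff dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact subset of a Hilbert space with zero $(d+1)$-dimensional Hausdorff measure can be mapped into $\R^d$, and embedded into $\R^{2d+1}$, by a $1$-Lipschitz map that preserves the length of every curve. For proper length spaces with the same dimension bound, the existence of path-isometries and of bounded-length-distortion maps into these Euclidean spaces thereby reduces to their existence into a Hilbert space. We obtain the Nash embedding theorem for such spaces when the curvature is bounded above, and without any further assumption when $d=1$. We also prove the estimate conjectured by Le Donne up to a factor that degenerates arbitrarily slowly.
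\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background information}
Two classical theorems describe how a Riemannian manifold of dimension $d$ fits into a Euclidean space when only lengths of curves matter. By J.~Nash \cite{N54}, it can be embedded into $\R^{2d+1}$ with all lengths preserved. By M.~Gromov \cite[Section 2.4.11]{G86}, the space $\R^d$ suffices if injectivity is not required.

Both conclusions make sense for metric spaces. A continuous map $f$ is a \emph{bounded-length-distortion (BLD) map} if, for some $a,b\in(0,+\infty)$,
\begin{equation}\label{eq:BLD}
a\Len(\gamma)\leq \Len(f\circ\gamma)\leq b\Len(\gamma)\qquad\text{for every curve $\gamma$},
\end{equation}
and it is a \emph{path-isometry} if one can take $a=b=1$. Nonrectifiable curves are included. The following problem is recorded by R.~D.~Oleinik in \cite[Questions 1.1 and 1.2]{O26}.

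\begin{ques}\label{ques:Main}
Which metric spaces can be mapped, or embedded, into a Euclidean space by a path-isometry or by a BLD map?
\end{ques}

The theorems of Gromov and Nash were extended to sub-Riemannian manifolds by A.~Petrunin \cite{P11} and E.~Le Donne \cite{LD13}, respectively. Petrunin also proved that a compact space admits an intrinsic isometry (a slight strengthening of a path-isometry) into $\R^d$ exactly when it is an inverse limit of $d$-dimensional Euclidean polyhedra, and B.~Minemyer \cite{M13} embedded such limits into $\R^{2d+1}$. These constructions start from approximating manifolds or polyhedra of bounded dimension, which have to be supplied in advance. Le Donne proposed that a bound on the Hausdorff dimension should be enough.

\begin{conj}[\cite{LD13}]\label{conj:LD}
If a compact length space has finite Hausdorff dimension, then some BLD map embeds it into a Euclidean space.
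\end{conj}

In the same paper he found a Lipschitz embedding, with no lower bound on lengths, under the stronger hypothesis of finite packing dimension. The difference between the two dimensions matters: by an example of I.~Kan \cite[Appendix]{SYC91}, a bound on the Hausdorff dimension does not provide injective linear projections. For spaces of Hausdorff dimension at most $d$ with a reference measure, Oleinik \cite{O26}, building on \cite{BEBS24}, constructed maps into $\R^d$ that satisfy a version of \eqref{eq:BLD}. His maps need not be continuous, and the estimate holds for almost every curve.

\subsection{Framework and results}
We work with continuous maps and with all curves. Throughout, $d$ is a positive integer and $\Hm^s$ is the $s$-dimensional Hausdorff measure. Our main result says that a bound on the Hausdorff dimension alone allows one to reduce the dimension of the target, with no change in any length.

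\begin{theo}\label{theo:Hilb}
Let $S$ be a boundedly compact subset of a Hilbert space with $\Hm^{d+1}(S)=0$. Let $N\geq d$, let $f_0\colon S\to\R^N$ have Lipschitz constant less than $1$, and let $\delta>0$. Then there is a $1$-Lipschitz map $f\colon S\to\R^N$ such that $|f-f_0|\leq\delta$ on $S$ and
\begin{equation}
\Len(f\circ\gamma)=\Len(\gamma)\qquad\text{for every curve $\gamma$ in $S$}.
\end{equation}
If $N\geq 2d+1$, then $f$ can be chosen injective. In particular, $S$ admits a path-isometric closed embedding into $\R^{2d+1}$.
\end{theo}

Both dimensions are optimal. By the Rademacher theorem, the cube $[0,1]^d$ has no BLD map into $\R^{d-1}$. By the van Kampen--Flores theorem, the $d$-skeleton of a $(2d+2)$-simplex does not embed into $\R^{2d}$. There is no analogous statement for distances, since even a compact doubling subset of a Hilbert space may have no biLipschitz embedding into a Euclidean space \cite{OAI26}.

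The second result reduces Question \ref{ques:Main}, for length spaces of finite Hausdorff dimension, to a question in which dimension plays no role. No injectivity is assumed in its first condition.

\begin{theo}\label{theo:Equiv}
Let $\X$ be a proper length space with $\Hm^{d+1}(\X)=0$. The following are equivalent:
\begin{enumerate}
\item[$\rm I)$] $\X$ admits a path-isometry into a Hilbert space;
\item[$\rm II)$] $\X$ admits a path-isometry into $\R^d$;
\item[$\rm III)$] $\X$ admits a path-isometry into $\R^{2d+1}$ that is a closed embedding.
\end{enumerate}
The same equivalence holds with BLD maps in place of path-isometries.
\end{theo}

We verify these conditions for two classes of singular spaces.

\begin{theo}\label{theo:Nash}
Let $\X$ be a proper length space.
\begin{enumerate}
\item[$\rm I)$] If $\X$ is locally $\mathrm{CAT}(\kappa)$ for some $\kappa\in\R$ and $\Hm^{d+1}(\X)=0$, then $\X$ admits a path-isometry into $\R^d$ and a path-isometric closed embedding into $\R^{2d+1}$.
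\item[$\rm II)$] If $\Hm^2(\X)=0$, then $\X$ admits a path-isometry into $\R$ and a path-isometric closed embedding into $\R^3$.
\end{enumerate}
\end{theo}

If the space in the first assertion is geodesically complete, one may take for $d$ its topological dimension, which then equals the Hausdorff dimension \cite{LN19}. The second assertion covers every proper length space of Hausdorff dimension less than $2$. It fails for a square in a non-Euclidean normed plane \cite{P11,LD13}.

The last result assumes only the hypotheses of Conjecture \ref{conj:LD}.

\begin{theo}\label{theo:Gauge}
Let $\X$ be a compact length space with $\Hm^{d+1}(\X)=0$. Let $\omega\colon(0,+\infty)\to[0,1/\sqrt d)$ be any nondecreasing function with $\omega(0+)=0$. Then there is a $1$-Lipschitz embedding $f\colon\X\to\R^{2d+1}$ such that
\begin{equation}\label{eq:Gauge}
\Len(f\circ\gamma)\geq\omega(\diam\gamma)\diam\gamma\qquad\text{for every nonconstant curve $\gamma$}.
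\end{equation}
There is also a $1$-Lipschitz map $f\colon \X\to\R^d$ satisfying \eqref{eq:Gauge}.
\end{theo}

The lower bound in \eqref{eq:BLD} is equivalent to \eqref{eq:Gauge} with a positive constant in place of $\omega$. We do not assert that endpoint, which is Conjecture \ref{conj:LD} itself. By Theorem \ref{theo:Equiv}, it holds precisely for the spaces that have a BLD map into a Hilbert space. The constant $1/\sqrt d$ is optimal; see Remark \ref{rem:Sharp}.

Let us describe the proofs and their sources. The polyhedra missing from the hypotheses are produced in Section \ref{sec:Collapse}: a $1$-Lipschitz map close to the identity pushes a compact $\Hm^{d+1}$-null subset of $\R^M$ into a $d$-dimensional polyhedron. For $M=d+1$ this is due to A.~G\'asp\'ar \cite{Ga26}, from whom we take the use of proximal maps of polyhedral functions. We pass to arbitrary codimension by adding up such functions. Related perturbation theorems, which discard a null set of a given measure or control only the size of the image, are due to D.~Bate \cite{B20} and J.~Tak\'a\v{c} \cite{T26}. Under a hypothesis of the same kind, L.~V.~Kovalev \cite{K26} has recently lowered the Hausdorff dimension by bi-H\"older maps; we have not compared his construction with ours.

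In Section \ref{sec:Red} we fold the polyhedra into $\R^d$. Petrunin's semicontinuity lemma and a Baire argument, like the one in \cite{LD13}, then give Theorem \ref{theo:Hilb}. For an abstract length space we must also find a Euclidean structure. In Section \ref{sec:QDis} we measure its quality by a convex functional, so that the Hahn--Banach theorem turns estimates for each measure separately into an estimate at every point. The estimates for a fixed measure are proved in Section \ref{sec:App}. Under a curvature bound they rest on the infinitesimal Hilbertianity theorem of S.~Di Marino, N.~Gigli, E.~Pasqualetto, and E.~Soultanis \cite{DGPS21}.

\section{Preliminaries}

Here we fix the notation and reduce the construction of path-isometries and embeddings to two approximation problems.

\subsection{General notation}
Metrics are denoted by $\rho$, and $\rho_p\coloneqq\rho(p,\cdot)$. Balls are closed unless stated otherwise. Hilbert spaces are real and, with no loss for our purposes, separable. A polyhedron is a finite union of convex polytopes in a Euclidean space. We write $\|f\|_Z$ for the supremum norm of $f$ on $Z$, $\Lip f$ for its Lipschitz constant, and
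\[
\lip f(x)\coloneqq\inf_{r>0}\Lip\big(f|_{B(x,r)}\big).
\]
If $\lip f\leq L$ at all points of a geodesic, then $f$ is $L$-Lipschitz along it.

Let $\X$ be proper, let $o\in\X$, and let $(p_i)_{i\geq1}$ be dense in $\X$. The map
\begin{equation}\label{eq:Y}
Y\colon\X\to\ell_2,\qquad Y(x)\coloneqq\big(2^{-i}(\rho_{p_i}(x)-\rho_{p_i}(o))\big)_{i\geq1},
\end{equation}
is $1$-Lipschitz and injective, and $|Y(x)|\to+\infty$ as $\rho_o(x)\to+\infty$. Hence, for a Lipschitz map $\varphi$ from $\X$ to a Hilbert space and for $\eta>0$, the map $\varphi_\eta\coloneqq(\varphi,\eta Y)$ is a homeomorphism onto a boundedly compact set. For every curve $\gamma$ it satisfies
\begin{equation}\label{eq:Eta}
\Len(\varphi\circ\gamma)\leq\Len(\varphi_\eta\circ\gamma)\leq\Len(\varphi\circ\gamma)+\eta\Len(\gamma).
\end{equation}

\subsection{On chains and polyhedra}
Let $Z$ be a compact metric space and let $r>0$. An \emph{$r$-chain} is a sequence $x_0,\dots,x_m\in Z$ with $\rho(x_{i-1},x_i)\leq r$ for all $i$. Following \cite{P11}, for a continuous map $f$ from $Z$ to a Hilbert space we put
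\[
\pull_{f,r}(x,y)\coloneqq\inf\sum_{i=1}^m|f(x_i)-f(x_{i-1})|\in[0,+\infty],
\]
the infimum being over the $r$-chains in $Z$ from $x$ to $y$. Every curve $\gamma$ in $Z$ that passes through $x$ and $y$ satisfies $\Len(f\circ\gamma)\geq\pull_{f,r}(x,y)$.

\begin{lem}[Petrunin \cite{P11}]\label{lem:Chain}
There is $n=n(Z,r)\geq1$ such that every $r$-chain has a subsequence with the same ends that is an $r$-chain with at most $n$ steps. Consequently, $\pull_{f,r}\leq\pull_{g,r}+2n\|f-g\|_Z$.
\end{lem}
\begin{proof}
Among the subsequences that are $r$-chains with the same ends, take one with the fewest points. Its points with even indices are pairwise more than $r$ apart, so compactness bounds their number. Passing to a subsequence does not increase the sum that defines $\pull_{g,r}$, and this gives the inequality.
\end{proof}

We shall use the following theorem of A.~Akopyan, which extends work of V.~Zalgaller, U.~Brehm, and S.~Krat; see \cite[Theorem 1.3]{P11} and \cite[Theorem 2.4]{M15}.

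\begin{theo}\label{theo:Fold}
Let $P$ be a connected polyhedron of dimension at most $N$ with its length metric $\rho_P$. Every $1$-Lipschitz map $P\to\R^N$ is a uniform limit of intrinsic isometries, that is, of $1$-Lipschitz maps $\iota\colon P\to\R^N$ such that $\pull_{\iota,t}\to\rho_P$ pointwise as $t\to0$.
\end{theo}

The functions $\pull_{\iota,t}$ are pseudometrics bounded by $\rho_P$, hence continuous, and they increase as $t$ decreases. By the Dini theorem, their convergence to $\rho_P$ is uniform.

\subsection{On removable defects}
For a continuous map $f\colon Z\to\R^N$ we introduce two defects:
\begin{gather*}
\Def_Z(f)\coloneqq\inf_{r>0}\,\sup_{x,y\in Z}\big(\rho(x,y)-\pull_{f,r}(x,y)\big),\\
\Fib_Z(f)\coloneqq\max\{\rho(x,y)\mid x,y\in Z,\ f(x)=f(y)\}.
\end{gather*}
Both are nonnegative and nondecreasing in $Z$. Both are upper semicontinuous in $f$ under uniform convergence, the first by Lemma \ref{lem:Chain} and the second by compactness. If $\mathfrak J$ stands for either of them, then
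\begin{equation}\label{eq:Scale}
\mathfrak J_Z(\lambda f)\leq\mathfrak J_Z(f)+(1-\lambda)\diam Z\qquad\text{for $\lambda\in(0,1)$}.
\end{equation}

\begin{defi}
Let $\X$ be a proper metric space. The defect $\mathfrak J$ is \emph{removable} for $(\X,N)$ if, for every ball $Z$, every $f\colon\X\to\R^N$ with $\Lip f<1$, and every $\e>0$, there is a $1$-Lipschitz map $f'\colon Z\to\R^N$ with $\|f'-f\|_Z<\e$ and $\mathfrak J_Z(f')<\e$.
\end{defi}

\begin{prop}\label{prop:Baire}
Let $\X$ be proper, let $f_0\colon\X\to\R^N$ satisfy $\Lip f_0<1$, and let $\delta>0$. Give
\[
\mathcal F\coloneqq\{f\colon\X\to\R^N\mid\Lip f\leq1,\ \|f-f_0\|_\X\leq\delta\}
\]
the compact metrizable topology of locally uniform convergence. If $\Def$ is removable for $(\X,N)$, then path-isometries are residual in $\mathcal F$. If $\Fib$ is removable, then injective maps are residual in $\mathcal F$. For $f_0=(\rho_o/2,0,\dots,0)$, every injective map in $\mathcal F$ is a closed embedding.
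\end{prop}
\begin{proof}
Let $\mathfrak J$ be removable, and put $Z_k\coloneqq B(o,k)$. We show that, for $c>0$, the open set $\{\mathfrak J_{Z_k}<c\}$ is dense in $\mathcal F$. Taking convex combinations with $f_0$, we see that it suffices to approximate a map $f$ with $\Lip f<1$ and $\|f-f_0\|_\X<\delta$.

Fix $\lambda\in(\Lip f,1)$ with $(1-\lambda)\diam Z_k<c/2$. Apply removability to $Z_{k+1}$, $f/\lambda$, and a small $\e$ to get $f'$. The function $\chi\coloneqq(1-\dist(\cdot,Z_k))_+$ vanishes outside $Z_{k+1}$, so $g\coloneqq f+\chi(\lambda f'-f)$ is defined on $\X$. It satisfies $\|g-f\|_\X\leq\e$ and $\Lip g\leq\lambda+\e$, and $\mathfrak J_{Z_k}(g)\leq\e+c/2$ by \eqref{eq:Scale}. This proves the density.

Thus the maps with $\mathfrak J_{Z_k}(f)=0$ for all $k$ are residual. For $\mathfrak J=\Fib$ they are injective. For $\mathfrak J=\Def$, the length of $f\circ\gamma$ is at least the distance between the ends of $\gamma$. Applying this to subcurves gives $\Len(f\circ\gamma)\geq\Len(\gamma)$, and the opposite inequality holds since $\Lip f\leq1$. Finally, for the indicated $f_0$ all maps in $\mathcal F$ are proper.
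\end{proof}

\section{On collapsing null sets}\label{sec:Collapse}

The goal of this section is the statement below. It is essential for us that the Lipschitz constant equals $1$ whatever the value of $M$.

\begin{theo}\label{theo:Collapse}
Let $K\subseteq\R^M$ be compact with $\Hm^{d+1}(K)=0$, and let $\e>0$. There is a $1$-Lipschitz map $g\colon\R^M\to\R^M$ that moves every point by at most $\e$ and sends a neighborhood of $K$ into a polyhedron of dimension at most $d$.
\end{theo}

\subsection{Polyhedral functions and codimension one}
A function $\theta\colon\R^M\to\R$ is \emph{polyhedral} if it is the maximum of finitely many affine functions. We call their gradients the slopes of $\theta$. The subdifferential $\partial\theta(p)$ is the convex hull of the slopes of those functions that attain the maximum at $p$. Put
\begin{gather*}
L_\theta(p)\coloneqq\{v\in\R^M\mid a\cdot v=a'\cdot v\ \text{for all}\ a,a'\in\partial\theta(p)\},\\
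R_m(\theta)\coloneqq\{p+a\mid a\in\partial\theta(p),\ \dim L_\theta(p)\geq m\}.
\end{gather*}
Only finitely many subspaces $L_\theta(p)$ occur. A sum of polyhedral functions is polyhedral, and
\begin{equation}\label{eq:Sum}
\partial(\theta+\theta')(p)=\partial\theta(p)+\partial\theta'(p),\qquad L_{\theta+\theta'}(p)=L_\theta(p)\cap L_{\theta'}(p).
\end{equation}

The next lemma is a form of G\'asp\'ar's covering theorem \cite{Ga26}. We include a short proof by optimal transport.

\begin{lem}\label{lem:CodimOne}
Let $K\subseteq\R^m$ be a compact Lebesgue null set and let $\e>0$. There is a polyhedral function $\theta$ on $\R^m$ with $\Lip\theta\leq\e$ and $\dist(K,R_m(\theta))>0$.
\end{lem}
\begin{proof}
Put $B\coloneqq B(0,\e)$, and take a bounded open set $U\supseteq K$ whose volume satisfies $0<2^m|U|<|B|$. Kantorovich duality \cite[Theorem 5.10]{V09} gives a coupling of the uniform probability measures on $U$ and $B$, and a continuous function $w\colon B\to\R$, with the following property. If
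\[
\psi(y)\coloneqq\max_{b\in B}\big(b\cdot y-w(b)\big),\qquad y\in\R^m,
\]
then the coupling is concentrated on the pairs $(y,b)$ at which this maximum is attained. For these pairs, $b\in\partial\psi(y)$. Define
\[
\ell_b(p)\coloneqq b\cdot p+\tfrac12|b|^2-w(b),\qquad b\in B.
\]
We claim that for every $(x,a)\in K\times B$ there is $b\in B$ with $\ell_b(x-a)>\ell_a(x-a)$.

Suppose this fails for $(x,a)$. Then $w(b)\geq w(a)+(b-a)\cdot x+\frac12|b-a|^2$ for all $b\in B$, and therefore
\[
0\leq\psi(y)-\big(a\cdot y-w(a)\big)\leq\tfrac12|y-x|^2\qquad\text{for all $y\in\R^m$}.
\]
The convex function in the middle takes values in $[0,2r^2]$ on $B(x,2r)$, so its subgradients on $B(x,r)$ have norm at most $2r$. Hence the coupling sends $B(x,r)$ into $B(a,2r)$. For small $r$ this gives $|B(x,r)|/|U|\leq|B(a,2r)|/|B|$, contrary to the choice of $U$.

For a fixed $b$, the claimed inequality is an open condition on $(x,a)$. By compactness, $b$ can always be taken from one finite set $A\subseteq B$. Put $\theta\coloneqq\max_{b\in A}\ell_b$. The closed set $\{p+a\mid a\in A,\ \ell_a(p)=\theta(p)\}$ is then disjoint from $K$ and contains $R_m(\theta)$.
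\end{proof}

\subsection{Extension to arbitrary codimension}
Fix $K$ as in Theorem \ref{theo:Collapse}. For a linear subspace $L\subseteq\R^M$, put
\[
R_L(\theta)\coloneqq\{p+a\mid a\in\partial\theta(p),\ L_\theta(p)\supseteq L\}.
\]
The distance to the empty set is $+\infty$. By \eqref{eq:Sum}, both for $R=R_L$ and for $R=R_m$,
\begin{equation}\label{eq:Stable}
\dist\big(K,R(\theta+\theta')\big)\geq\dist\big(K,R(\theta)\big)-\Lip\theta'.
\end{equation}

\begin{lem}\label{lem:OneSub}
Let $\theta$ be polyhedral and let $\dim L\geq d+1$. There is a polyhedral function $\theta'$ with arbitrarily small Lipschitz constant such that $\dist(K,R_L(\theta+\theta'))>0$.
\end{lem}
\begin{proof}
Let $m\coloneqq\dim L$, let $\pi$ be the orthogonal projection onto $L$, and let $A$ be the finite set of slopes of $\theta$. The set of differences $K'\coloneqq\pi(K)-\pi(A)$ is compact and null in $L$. Lemma \ref{lem:CodimOne} gives a polyhedral function $\vartheta$ on $L$ with arbitrarily small Lipschitz constant and with $\delta\coloneqq\dist(K',R_m(\vartheta))>0$. Put $\theta'\coloneqq\vartheta\circ\pi$.

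Let $x\in p+\partial(\theta+\theta')(p)$, where $L_{\theta+\theta'}(p)\supseteq L$. By \eqref{eq:Sum}, the set $\pi(\partial\theta(p))$ is a single point $\pi a$ with $a\in A$, and $\partial\theta'(p)=\partial\vartheta(\pi p)$ is a single point $b$. Thus $\pi x-\pi a=\pi p+b\in R_m(\vartheta)$. For $z\in K$ we have $\pi z-\pi a\in K'$, so $|x-z|\geq|\pi x-\pi z|\geq\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:Collapse}]
We may assume $M>d$. We prove, by descending induction on $m=M+1,\dots,d+1$, that there are polyhedral functions $\theta$ with arbitrarily small Lipschitz constants and $\dist(K,R_m(\theta))>0$. For $m=M+1$, take $\theta=0$.

Suppose $m\geq d+1$ and $\dist(K,R_{m+1}(\theta))>0$. List the $m$-dimensional subspaces of the form $L_\theta(p)$ as $L_1,\dots,L_s$. Apply Lemma \ref{lem:OneSub} to them in turn, each time to the sum obtained so far. By \eqref{eq:Stable}, each new summand can be taken so small that the positive distances already secured stay positive. We obtain $\widetilde\theta=\theta+\theta'$, with $\Lip\theta'<\dist(K,R_{m+1}(\theta))$ as small as we wish, such that every $R_{L_j}(\widetilde\theta)$ is at a positive distance from $K$.

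Let $\dim L_{\widetilde\theta}(p)\geq m$. If $\dim L_\theta(p)\geq m+1$, then $p+\partial\widetilde\theta(p)$ lies within $\Lip\theta'$ of $R_{m+1}(\theta)$. Otherwise $L_{\widetilde\theta}(p)=L_\theta(p)=L_j$ for some $j$, and $p+\partial\widetilde\theta(p)\subseteq R_{L_j}(\widetilde\theta)$. Hence $\dist(K,R_m(\widetilde\theta))>0$, which completes the induction.

Now take $\theta$ with $\Lip\theta\leq\e$ and $\dist(K,R_{d+1}(\theta))>0$. Let $g(x)\coloneqq\prox_\theta(x)$ be the minimizer of $p\mapsto\theta(p)+\frac12|p-x|^2$. It is characterized by $x-g(x)\in\partial\theta(g(x))$. Therefore $|g(x)-x|\leq\e$, and $g$ is $1$-Lipschitz by the monotonicity of $\partial\theta$. For $x$ in a small bounded neighborhood of $K$ we have $x\notin R_{d+1}(\theta)$, so $\dim L_\theta(g(x))\leq d$. The points $p$ at which a given collection of the affine functions is exactly the maximizing one lie in an affine subspace parallel to $L_\theta(p)$. Thus $g$ sends the neighborhood into a bounded part of a finite union of affine subspaces of dimension at most $d$.
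\end{proof}

\section{Dimension reduction}\label{sec:Red}

We now use the collapsing map to make each of the two defects small.

\subsection{Restoring lengths}
The next statement replaces a Hilbert-valued map by a map into $\R^N$, with almost no loss in the lengths of chains.

\begin{prop}\label{prop:Red}
Let $Z$ be a compact metric space with $\Hm^{d+1}(Z)=0$, and let $\Phi\colon Z\to\Hil$ be a Lipschitz map into a Hilbert space. Let $N\geq d$, let $T\colon\Hil\to\R^N$ satisfy $\Lip T<1$, and let $r,\e>0$. Then there are $f\colon Z\to\R^N$ and $r'>0$ such that
\begin{enumerate}
\item[$\rm I)$] $|f(x)-f(y)|\leq|\Phi(x)-\Phi(y)|$ for all $x,y\in Z$;
\item[$\rm II)$] $\|f-T\circ\Phi\|_Z<\e$;
\item[$\rm III)$] $\pull_{f,r'}\geq\pull_{\Phi,r}-\e$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $n\coloneqq n(Z,r)$ and $\eta\coloneqq\e/(5n)$. Take an orthogonal projection $\pi$ of finite rank that moves the points of $\Phi(Z)$ by at most $\eta$. Apply Theorem \ref{theo:Collapse} in its range. We get $s>0$ and a $1$-Lipschitz map $g$ that moves points by at most $\eta$ and sends the closed $s$-neighborhood of $\pi\Phi(Z)$ into a polyhedron $P$ with $\dim P\leq d$. Put $h\coloneqq g\circ\pi\circ\Phi$, so that $\|h-\Phi\|_Z\leq2\eta$. Considering the image under $g$ of the segment $[\pi\Phi(x),\pi\Phi(y)]$, we see that
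\begin{equation}\label{eq:Near}
\rho_P\big(h(x),h(y)\big)\leq|\Phi(x)-\Phi(y)|\qquad\text{whenever $|\Phi(x)-\Phi(y)|\leq s$}.
\end{equation}
In particular, such points $h(x)$, $h(y)$ lie in one component of $P$.

On each component, Theorem \ref{theo:Fold} gives an intrinsic isometry $\iota$ into $\R^N$ with
\[
|\iota-T|\leq\sigma\coloneqq\min\big\{\eta,\tfrac12s(1-\Lip T)\big\}.
\]
Put $f\coloneqq\iota\circ h$. Then $\|f-T\circ\Phi\|_Z\leq3\eta$, which gives II). For the pairs covered by \eqref{eq:Near}, assertion I) is immediate. For the others,
\[
|f(x)-f(y)|\leq(\Lip T)|\Phi(x)-\Phi(y)|+2\sigma\leq|\Phi(x)-\Phi(y)|.
\]

Choose $t>0$ such that $\pull_{\iota,t}\geq\rho_P-\eta$ on each component, and choose $r'\in(0,r]$ with $r'\Lip\Phi\leq\min\{s,t\}$. By \eqref{eq:Near}, $h$ sends $r'$-chains to $t$-chains of $\rho_P$. Hence
\[
\pull_{f,r'}(x,y)\geq|h(x)-h(y)|-\eta\geq|\Phi(x)-\Phi(y)|-5\eta.
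\]
By Lemma \ref{lem:Chain}, any $r'$-chain can be cut into at most $n$ pieces whose ends form an $r$-chain. Applying the last inequality to each piece and summing, we get III).
\end{proof}

\subsection{Separating points}
Once the image is a polyhedron, linear projections become available again.

\begin{prop}\label{prop:Fib}
Let $\X$ be a proper metric space with $\Hm^{d+1}(\X)=0$, and let $N\geq2d+1$. Then $\Fib$ is removable for $(\X,N)$.
\end{prop}
\begin{proof}
Let $Z$, $f$, $\e$ be given, and let $p_1,\dots,p_m$ be an $\e/4$-net in $Z$. For a small $\tau\in(0,1)$, the map $\Phi\coloneqq(f,\tau\rho_{p_1},\dots,\tau\rho_{p_m})$ satisfies $\Lip\Phi<1$. If $x,y\in Z$ and $\rho(x,y)\geq\e$, then $|\Phi(x)-\Phi(y)|\geq\tau\e/2$. Collapse $\Phi(Z)$ into a polyhedron $P$ with $\dim P\leq d$ by a $1$-Lipschitz map $g$ that moves points by less than $\tau\e/4$. The map $g\circ\Phi$ still separates all such pairs.

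The set $P-P$ lies in finitely many affine subspaces of dimension at most $2d$, hence in finitely many linear subspaces of dimension at most $N$. Almost every linear map $T\colon\R^{N+m}\to\R^N$ is injective on each of them, and so on $P$. Take such a $T$ close enough to the projection onto $\R^N$, and put $f'\coloneqq T\circ g\circ\Phi$.
\end{proof}

\begin{rem}
By Proposition \ref{prop:Baire}, every proper metric space with $\Hm^{d+1}(\X)=0$ has a $1$-Lipschitz closed embedding into $\R^{2d+1}$. Thus the packing dimension in Le Donne's Lipschitz embedding theorem can be replaced with the Hausdorff dimension.
\end{rem}

\section{Quadratic distortion factors}\label{sec:QDis}

This section provides the maps $\Phi$ to which Proposition \ref{prop:Red} will be applied when no Hilbert space is given. Here $\X$ is a proper length space and $E$ is a finite-dimensional normed space.

\subsection{Definition and reduction to measures}
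\begin{defi}
Let $G\colon\X\to E$ be Lipschitz. Its \emph{quadratic distortion factor} $\QDis[G](x)$ is the infimum of the numbers $\lambda>0$ for which some quadratic form $Q$ on $E^*$ satisfies
\[
\lip(\xi\circ G)(x)^2\leq Q(\xi)\leq\lambda^2\|\xi\|^2\qquad\text{for all $\xi\in E^*$}.
\]
\end{defi}

\begin{prop}\label{prop:QDis}
The following assertions hold.
\begin{enumerate}
\item[$\rm I)$] $\QDis[G](x)$ is a seminorm in $G$, and $\QDis[G]\leq c_E\lip G$ with $c_E$ depending only on $E$.
\item[$\rm II)$] If $\varphi\colon\X\to\Hil$ is a Lipschitz map into a Hilbert space and $A\colon\Hil\to E$ is bounded and linear, then $\QDis[A\circ\varphi]\leq\|A\|\Lip\varphi$.
\item[$\rm III)$] If $\QDis[G](x)<\lambda$, then there are an open set $O\ni x$ and a positive definite form $Q$ such that $\Lip(\xi\circ G|_O)^2\leq Q(\xi)<\lambda^2\|\xi\|^2$ for all $\xi\neq0$. In particular, $\QDis[G]$ is upper semicontinuous.
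\end{enumerate}
\end{prop}
\begin{proof}
If $(Q_i,\lambda_i)$ is admissible for $G_i$, $i=1,2$, then the form $(\lambda_1+\lambda_2)(Q_1/\lambda_1+Q_2/\lambda_2)$ and the number $\lambda_1+\lambda_2$ are admissible for $G_1+G_2$. Homogeneity is clear, and the bound in I) comes from multiples of one fixed positive definite form. For II), take $Q(\xi)\coloneqq(\Lip\varphi)^2|A^*\xi|^2$. For III), note that the seminorms $\xi\mapsto\Lip(\xi\circ G|_{B(x,r)})$ decrease to the seminorm $\xi\mapsto\lip(\xi\circ G)(x)$ as $r\to0$. By the Dini theorem, they converge uniformly on the unit sphere. It remains to add a small positive definite form to an almost optimal one.
\end{proof}

\begin{defi}
Let $\lambda\geq1$. The space $\X$ is \emph{$\lambda$-flexible} if, for every $E$, every $1$-Lipschitz $F\colon\X\to E$, every ball $Z$, and every $\e>0$, there is a Lipschitz map $G\colon\X\to E$ such that $\|G-F\|<\e$ and $\QDis[G]<\lambda+\e$ at every point of $Z$.
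\end{defi}

This property can be tested on one measure at a time. Given $F$ and $\lambda$, put
\[
J_G\coloneqq\|G-F\|+\big(\QDis[G]-\lambda\big)_+.
\]

\begin{lem}\label{lem:Minimax}
Suppose that, for every $E$, every $1$-Lipschitz $F\colon\X\to E$, and every compactly supported Borel probability measure $\mu$ on $\X$,
\begin{equation}\label{eq:Meas}
\inf_G\int J_G\,\D\mu=0,
\end{equation}
where $G$ ranges over the Lipschitz maps $\X\to E$. Then $\X$ is $\lambda$-flexible.
\end{lem}
\begin{proof}
Fix $F$, $Z$, $\e$. The functions $J_G$ are bounded and upper semicontinuous on $Z$, and they depend convexly on $G$. Hence the set $\mathcal C$ of continuous functions on $Z$ that majorize some $J_G$ is nonempty and convex. Suppose it misses the open convex set $\{h\mid\max h<\e\}$. The Hahn--Banach theorem separates the two sets by a nonzero measure $\mu$ on $Z$. Being bounded above on the second set, $\mu$ is nonnegative. After normalization it is a probability measure with $\int h\,\D\mu\geq\e$ for all $h\in\mathcal C$. Each $J_G$ is a decreasing limit of continuous functions, so $\int J_G\,\D\mu\geq\e$, contrary to \eqref{eq:Meas}. Thus $J_G<\e$ on $Z$ for some $G$.
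\end{proof}

\subsection{Passage to Euclidean targets}
We assemble the local quadratic forms into a Riemannian metric. Then we invoke the theorem of Nash \cite{N54} that every Riemannian metric on a smooth manifold is induced by a $\mathrm C^1$ map into some Euclidean space.

\begin{prop}\label{prop:Euclid}
Let $\X$ be $\lambda$-flexible, and let $\Lambda>\lambda$. Let $Z$ be a ball, let $f\colon\X\to\R^N$ be $1$-Lipschitz, and let $\e>0$. There are $r>0$ and a $1$-Lipschitz map $\Phi=(\Phi',\Phi'')\colon Z\to\R^N\times\R^M$, for some $M$, such that
\[
\|\Lambda\Phi'-f\|_Z<\e\qquad\text{and}\qquad\Lambda\pull_{\Phi,r}\geq\rho-\e\quad\text{on $Z\times Z$}.
\]
\end{prop}
\begin{proof}
Let $p_1,\dots,p_m$ be an $\e/4$-net in $Z$. Give $E\coloneqq\R^N\times\R^m$ the norm $\|(v',v'')\|\coloneqq\max\{|v'|,\|v''\|_\infty\}$. The map $F\coloneqq(f,\rho_{p_1},\dots,\rho_{p_m})$ is $1$-Lipschitz, and $\|F(x)-F(y)\|\geq\rho(x,y)-\e/2$ for $x,y\in Z$. Let $Z'$ be the concentric ball of twice the radius; it contains all geodesics between points of $Z$. Fix $\lambda'\in(\lambda,\Lambda)$, and take $G$ with $\|G-F\|<\e/4$ and $\QDis[G]<\lambda'$ on $Z'$.

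Cover $Z'$ by open sets $O_1,\dots,O_s$ with forms $Q_1,\dots,Q_s$ as in assertion III) of Proposition \ref{prop:QDis} for $\lambda'$. Let $\chi=(\chi_1,\dots,\chi_s)$ be a subordinate Lipschitz partition of unity on $Z'$. For $t$ in a small open neighborhood $W\subseteq\R^s$ of the standard simplex, the form $Q_t\coloneqq\sum_jt_jQ_j$ satisfies $0<Q_t(\xi)<(\lambda')^2\|\xi\|^2$ for $\xi\neq0$. Let
\[
h_t(v)\coloneqq\max_{\xi\neq0}\frac{\xi(v)^2}{Q_t(\xi)}
\]
be the dual form on $E$. It is smooth in $t$, and $\|v\|^2<(\lambda')^2h_t(v)$ for $v\neq0$. If $x\in Z'$ and $y,z$ lie in all the sets $O_j$ with $\chi_j(x)>0$, then $\xi(G(y)-G(z))^2\leq Q_{\chi(x)}(\xi)\rho(y,z)^2$ for all $\xi$. Thus
\begin{equation}\label{eq:LocShort}
h_{\chi(x)}\big(G(y)-G(z)\big)\leq\rho(y,z)^2\qquad\text{for $y,z$ near $x$}.
\end{equation}

Choose $\eta>0$ with $(\lambda'/\Lambda)^2+\eta(\Lip\chi)^2\leq1$. On $E\times W$ consider the Riemannian metric
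\[
\mathfrak g_{(v,t)}(\dot v,\dot t)\coloneqq(\lambda'/\Lambda)^2h_t(\dot v)+\eta|\dot t|^2.
\]
On nonzero vectors it satisfies
\begin{equation}\label{eq:Strict}
\mathfrak g(\dot v,\dot t)>\Lambda^{-2}\|\dot v\|^2\geq\Lambda^{-2}|\dot v'|^2.
\end{equation}
Hence $\mathfrak g-\Lambda^{-2}|\D v'|^2$ is also a Riemannian metric, and it is induced by a $\mathrm C^1$ map $\Psi''\colon E\times W\to\R^M$. The map $\Psi(v,t)\coloneqq(v'/\Lambda,\Psi''(v,t))$ then induces $\mathfrak g$, so
\begin{equation}\label{eq:Asymp}
|\Psi(a)-\Psi(b)|^2=(1+o(1))\,\mathfrak g_c(a-b)\qquad\text{as $a,b\to c$}.
\end{equation}

Put $\Phi\coloneqq\Psi\circ(G,\chi)$ on $Z'$. Its first component is as required. By \eqref{eq:LocShort} and \eqref{eq:Asymp}, $\lip\Phi\leq1$ on $Z'$, so $\Phi$ is $1$-Lipschitz on $Z$. By \eqref{eq:Strict} and \eqref{eq:Asymp}, every point of $Z$ has a neighborhood in which $\Lambda|\Phi(y)-\Phi(z)|\geq\|G(y)-G(z)\|$. By compactness, there is $r>0$ such that this holds for all $y,z\in Z$ with $\rho(y,z)\leq r$. Summing along chains gives
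\[
\Lambda\pull_{\Phi,r}(x,y)\geq\|G(x)-G(y)\|\geq\rho(x,y)-\e.\qedhere
\]
\end{proof}

\section{Application to length spaces}\label{sec:App}

We verify \eqref{eq:Meas} in three situations and then derive the theorems of the introduction. In the first two subsections, $\X$ is a proper length space, $F\colon\X\to E$ is a $1$-Lipschitz map into a finite-dimensional normed space, and $\mu$ is a compactly supported Borel probability measure on $\X$.

\subsection{On tangential gradients}
We recall a construction that goes back to G.~Bouchitt\'e, G.~Buttazzo, and P.~Seppecher \cite{BBS97}. Let $\varphi\colon\X\to\Hil$ be a Lipschitz map into a Hilbert space, and put $\nu\coloneqq\varphi_\#\mu$ and $K\coloneqq\varphi(\supp\mu)$. Let $\mathcal A$ be the algebra of bounded Lipschitz $\mathrm C^1$ functions on $\Hil$. Let $\mathcal G$ be the closure of $\{(g,\nabla g)\mid g\in\mathcal A\}$ in $L^2(\nu)\times L^2(\nu;\Hil)$; this subspace is also weakly closed. Put $\mathcal N\coloneqq\{v\mid(0,v)\in\mathcal G\}$, and let $\Pi$ be the orthogonal projection onto $\mathcal N^\perp$.

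By the Leibniz rule, $\mathcal N$ is invariant under multiplication by $\mathcal A$. By the Stone--Weierstrass and dominated convergence theorems, it is invariant under multiplication by $L^\infty(\nu)$. Hence $\Pi$ commutes with these multiplications, and testing with indicator functions gives $|\Pi v|\leq|v|$ $\nu$-a.e.

If $(u,v)\in\mathcal G$, put $\nabla_\nu u\coloneqq\Pi v$. This does not depend on $v$ and is linear in $u$. Moreover,
\begin{equation}\label{eq:Tang}
|\nabla_\nu u|\leq|v|\quad\text{$\nu$-a.e.},\qquad\text{and}\qquad(u,v')\in\mathcal G\iff\Pi v'=\nabla_\nu u.
\end{equation}

\begin{lem}\label{lem:Transfer}
Let $u\colon K\to E$ be continuous with $u\circ\varphi=F$ on $\supp\mu$. Let $z\mapsto A_z$ be a bounded Borel field of linear maps $\Hil\to E$ such that $(\xi\circ u,A^*\xi)\in\mathcal G$ for all $\xi\in E^*$. If $\QDis[A_z\circ\varphi]\leq\lambda$ on $\X$ for $\nu$-a.e.\ $z$, then \eqref{eq:Meas} holds.
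\end{lem}
\begin{proof}
Working in a basis of $E$, choose maps $g_k\colon\Hil\to E$ with coordinates in $\mathcal A$ such that $g_k\to u$ and $Dg_k\to A$ in $L^2(\nu)$. Put $G_k\coloneqq g_k\circ\varphi$, so that $G_k\to F$ in $L^2(\mu)$. For $\mu$-a.e.\ $x$ and $z=\varphi(x)$, assertion I) of Proposition \ref{prop:QDis} gives
\[
\QDis[G_k](x)\leq\lambda+c_E\lip\big((g_k-A_z)\circ\varphi\big)(x)\leq\lambda+c_E\|Dg_k(z)-A_z\|\Lip\varphi.\qedhere
\]
\end{proof}

The rank bound in the next proof is a relative of the dimension bound in \cite{BEBS24}. The factorization that follows it is classical; see \cite{GG71}.

\begin{prop}\label{prop:FlexDim}
If $\Hm^{d+1}(\X)=0$, then $\X$ is $\sqrt d$-flexible.
\end{prop}
\begin{proof}
Let $\Hil$ be the space $E$ with an auxiliary inner product and an orthonormal basis $(e_i)$. Take $\varphi\coloneqq F$ and $u(z)\coloneqq z$. Since $\Pi$ commutes with multiplications, it acts pointwise by a Borel field of orthogonal projections $\Pi_z$. The coordinate functions satisfy $\nabla_\nu z_i=\Pi e_i$.

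We have $\Hm^{d+1}(K)=0$. Near $K$, a map $g$ given by Theorem \ref{theo:Collapse} has, Lebesgue-a.e., a differential of norm at most $1$ and rank at most $d$. Thus $\sum_i|\nabla g_i|^2\leq d$ there, and this convex condition survives mollification at a small scale. We obtain smooth maps that satisfy it on $K$ and converge to the identity uniformly on $K$. A weak limit of their gradients gives fields $v_i$ with $(z_i,v_i)\in\mathcal G$ and $\sum_i|v_i|^2\leq d$ $\nu$-a.e. By \eqref{eq:Tang},
\[
\operatorname{rank}\Pi_z=\sum_i|\Pi_ze_i|^2\leq d\qquad\text{for $\nu$-a.e.\ $z$}.
\]

Let $V\subseteq E$ be a subspace with $\dim V\leq d$. John's theorem gives an inner product on $V$ with $\|\cdot\|\leq|\cdot|_V$, numbers $c_j>0$ with $\sum_jc_j=\dim V$, and vectors $b_j\in V$, such that the functionals $\langle b_j,\cdot\rangle_V$ have norm one on $(V,\|\cdot\|)$ and $v=\sum_jc_j\langle b_j,v\rangle_Vb_j$ on $V$. Extend these functionals to $\xi_j\in E^*$ of norm one, and put $Av\coloneqq\sum_jc_j\xi_j(v)b_j$. Then $A$ is the identity on $V$, and $|Av|_V^2\leq\sum_jc_j\xi_j(v)^2\leq d\|v\|^2$. So $A$ belongs to the compact set $\mathcal K$ of operators $BC$, where $C\colon E\to\R^d$ and $B\colon\R^d\to E$ satisfy $\|C\|\leq1$ and $\|B\|\leq\sqrt d$.

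Consider the pairs $(P,A)$ in which $P$ is an orthogonal projection of rank at most $d$, $A\in\mathcal K$, and $AP=P$. They form a compact set, and every such $P$ occurs. A continuous surjection between compact metric spaces has a Borel right inverse, so there is a Borel field $A_z\in\mathcal K$ with $A_z\Pi_z=\Pi_z$ a.e. Then $\Pi A^*\xi=\Pi\xi$, where $\xi$ is viewed as a vector of $\Hil$, and $(\xi\circ u,A^*\xi)\in\mathcal G$ by \eqref{eq:Tang}. Assertion II) of Proposition \ref{prop:QDis}, applied to $B$ and $C\circ F$, gives $\QDis[A_z\circ F]\leq\sqrt d$. Lemmas \ref{lem:Transfer} and \ref{lem:Minimax} finish the proof.
\end{proof}

\begin{prop}\label{prop:FlexHilb}
If $\X$ admits a path-isometry into a Hilbert space, then $\X$ is $1$-flexible.
\end{prop}
\begin{proof}
It suffices to prove $(1+\eta)$-flexibility for every $\eta>0$. By \eqref{eq:Eta}, there is a $(1+\eta)$-Lipschitz embedding $\varphi\colon\X\to\Hil$ that does not decrease the length of any curve. Put $u\coloneqq F\circ\varphi^{-1}$ on $K$. Fix $\xi\in E^*$ with $\|\xi\|\leq1$, and extend $\xi\circ u$ to a bounded continuous function $w$ on $\Hil$. Every curve in $K$ is the image of a curve in $\X$, so
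\begin{equation}\label{eq:Along}
w(\sigma(1))-w(\sigma(0))\leq\Len(\sigma)\qquad\text{for every curve $\sigma\colon[0,1]\to K$}.
\end{equation}

Take orthogonal projections $\pi_k$ of finite rank that move the points of $K$ by at most $1/k$. Let $U_k$ be the open $1/k$-neighborhood of $\pi_k(K)$ in the range of $\pi_k$. The set $K\cup\bigcup_k\overline{U_k}$ is compact. For $z\in U_k$, put
\[
w_k(z)\coloneqq\inf\big\{w(\sigma(0))+\Len(\sigma)\bigm|\sigma\colon[0,1]\to U_k\ \text{is a curve},\ \sigma(1)=z\big\}.
\]
This function is bounded and locally $1$-Lipschitz, and $w_k\leq w$. We claim that $\sup_{U_k}(w-w_k)\to0$. Otherwise, for some $c>0$ and infinitely many $k$, there are curves $\sigma_k$ in $U_k$ with $\Len(\sigma_k)\leq w(\sigma_k(1))-w(\sigma_k(0))-c$. Their lengths are bounded. After reparametrization, a subsequence converges uniformly to a curve in $K$, and this curve violates \eqref{eq:Along}.

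Extend $w_k$ by zero, mollify it at a scale less than $1/(2k)$, and compose with $\pi_k$. The resulting functions belong to $\mathcal A$, converge to $w$ uniformly on $K$, and have gradients of norm at most $1$ on $K$. Taking a weak limit, we see that $\nabla_\nu(\xi\circ u)$ is defined and has norm at most $1$ a.e.

Since $\nabla_\nu$ is linear, we can define $A_z\colon\Hil\to E$ by $A_z^*\xi=\nabla_\nu(\xi\circ u)(z)$, first on a basis of $E^*$. Using a countable dense set of functionals, we get $\|A_z\|\leq1$ a.e. Hence $\QDis[A_z\circ\varphi]\leq1+\eta$, and Lemmas \ref{lem:Transfer} and \ref{lem:Minimax} apply.
\end{proof}

\subsection{On upper curvature bounds}
\begin{prop}\label{prop:FlexCAT}
If $\X$ is locally $\mathrm{CAT}(\kappa)$, then $\X$ is $1$-flexible.
\end{prop}

We first collect the tools for the proof. By \cite[Theorem 1.1]{DGPS21}, the Sobolev space $W^{1,2}(\X,\rho,\mu)$ is a Hilbert space. Its cotangent module is then a separable Hilbert module, which we identify with a submodule of $L^2(\mu;\ell_2)$ by \cite[Theorem 1.4.11]{G18}. Thus every Lipschitz function $u$ has a differential $\D u\in L^2(\mu;\ell_2)$, linear in $u$, whose pointwise norm is the minimal weak upper gradient. We use the following standard facts; see \cite{AGS13,GP20}.
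\begin{enumerate}
\item[(S1)] $\D u=\D v$ a.e.\ on $\{u=v\}$. If $u_k\to u$ in $L^2(\mu)$ and the sequence $(\D u_k)$ is bounded, then $\D u_k\to\D u$ weakly.
\item[(S2)] For a.e.\ $x$, $|\D u|(x)$ is at most the descending slope $\limsup_{y\to x}(u(x)-u(y))_+/\rho(x,y)$, which is an upper gradient of $u$. In particular, $|\D u|\leq\lip u$ a.e.
\item[(S3)] There are Lipschitz functions $u_k$ with $u_k\to u$ and $\lip u_k\to|\D u|$ in $L^2(\mu)$.
\end{enumerate}
Fix a countable dense set $\mathcal P\subseteq\X$ and put $w_p\coloneqq\D\rho_p$. The space $\X$ is covered by countably many small open convex balls $B$ that are $\mathrm{CAT}(\kappa)$ and on which all the functions $\rho_p$, $p\in B$, are convex.

\begin{lem}\label{lem:Dist}
Let $B$ be such a ball.
\begin{enumerate}
\item[$\rm I)$] For $p,q\in B$, one has $\lip(\rho_p-\rho_q)^2\leq4-|w_p+w_q|^2$ a.e.\ on $B\setminus\{p,q\}$.
\item[$\rm II)$] Let $u$ be Lipschitz. For a.e.\ $x\in B$ with $\D u(x)\neq0$, the vector $\D u(x)/|\D u(x)|$ lies in the closure of $\{w_p(x)\mid p\in\mathcal P\cap B\}$.
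\end{enumerate}
\end{lem}
\begin{proof}
I) We use the first variation formula and the upper semicontinuity of the angle $\vartheta(y)\coloneqq\angle_y(p,q)$; see \cite[Chapter II.3]{BH99}. Let a unit-speed geodesic start at $y$ and make angles $\alpha$, $\beta$ with $[y,p]$, $[y,q]$. The initial derivatives of $\rho_p$, $\rho_q$ along it are $-\cos\alpha$, $-\cos\beta$. Since $|\alpha-\beta|\leq\vartheta(y)\leq\alpha+\beta$,
\[
|\cos\alpha-\cos\beta|\leq2\sin\tfrac{\vartheta(y)}2,\qquad\cos\alpha+\cos\beta\leq2\cos\tfrac{\vartheta(y)}2.
\]
Integrating the first inequality along short geodesics near $x$ gives $\lip(\rho_p-\rho_q)(x)\leq2\sin(\vartheta(x)/2)$. By convexity, the second one bounds the descending slope of $\rho_p+\rho_q$. So $|w_p+w_q|\leq2\cos(\vartheta/2)$ a.e.\ by (S2), and I) follows.

II) Put $s\coloneqq\sup_{p\in\mathcal P\cap B}\langle\D u,w_p\rangle_+$. Let $v$ be a Lipschitz function, let $O\subseteq B$ be open, let $L\coloneqq\Lip(v|_O)$, and enumerate $\mathcal P\cap O$ as $(p_i)$. The functions $v_k\coloneqq\min_{i\leq k}(v(p_i)+L\rho_{p_i})$ converge locally uniformly to a Lipschitz function that equals $v$ on $O$. By (S1), $\langle\D u,\D v_k\rangle\leq Ls$ a.e., and hence $\langle\D u,\D v\rangle\leq Ls$ a.e.\ on $O$. Letting $O$ run over a countable base, we get
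\[
\langle\D u,\D v\rangle\leq s\lip v\qquad\text{a.e.\ on $B$}.
\]
Apply this to the functions in (S3) and use (S1) again. The result is $|\D u|^2\leq s|\D u|$ a.e.\ on $B$. Since $|w_p|\leq1$, this proves II).
\end{proof}

Fix a basis $(\xi_l)$ of $E^*$, and put $|\D R|\coloneqq\sum_l|\D(\xi_l\circ R)|$ for Lipschitz maps $R\colon\X\to E$. The next lemma builds local models for $F$ out of distance functions. The averaging formula in its proof is the one that defines the Steiner point of a convex body.

\begin{lem}\label{lem:Chart}
There is a sequence of Lipschitz maps $G_i\colon\X\to E$ such that, for every $\e>0$, the Borel sets
\begin{equation}\label{eq:Good}
\big\{\QDis[G_i]<1+\e\big\}\cap\big\{|\D(F-G_i)|<\e\big\}
\end{equation}
cover $\mu$-almost all of $\X$.
\end{lem}
\begin{proof}
We take all finite sums $\sum_j\rho_{p_j}c_j$ with $p_j\in\mathcal P$ and with $c_j$ in a countable dense subset of $E$. At a fixed point, both conditions in \eqref{eq:Good} are open in the coefficients. It therefore suffices, for a.e.\ $x$ in a ball $B$ as above, to find a suitable sum with arbitrary $c_j\in E$.

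For a.e.\ $x$, the formula $A^*\xi=\D(\xi\circ F)(x)$, imposed on the basis, defines an operator $A\colon\ell_2\to E$ with $\|A\|\leq1$. Let $V$ be the range of $A^*$. Discarding a null set, we may assume three things about $x$. First, assertion I) of Lemma \ref{lem:Dist} holds at $x$ for all $p,q\in(\mathcal P\cap B)\setminus\{x\}$. Second, every unit vector of $V$ is in the closure of $\{w_p(x)\mid p\in\mathcal P\cap B\}$; this is assertion II) for a countable dense set of $\xi$. Third, $w_x(x)=0$ if $x\in\mathcal P$; this follows from (S1). If $V=\{0\}$, the zero map is suitable, so let $k\coloneqq\dim V\geq1$.

Fix $\delta\in(0,1)$. Partition the unit sphere of $V$ into finitely many Borel sets $S_j$ of diameter at most $\delta$, and pick $e_j\in S_j$. Since $4-|e_i+e_j|^2=|e_i-e_j|^2$, we can choose $p_j\in(\mathcal P\cap B)\setminus\{x\}$ such that
\[
|w_{p_j}(x)-e_j|\leq\delta,\qquad\lip(\rho_{p_i}-\rho_{p_j})(x)<|e_i-e_j|+\delta\qquad\text{for all $i,j$}.
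\]
Let $\sigma$ be the uniform probability measure on the sphere, and define $\varphi\colon\X\to V$ by
\[
\varphi\coloneqq\sum_j\rho_{p_j}b_j,\qquad b_j\coloneqq k\int_{S_j}e\,\D\sigma(e).
\]

Let $y\neq z$ be close to $x$. The numbers $h_j\coloneqq(\rho_{p_j}(y)-\rho_{p_j}(z))/\rho(y,z)$ satisfy $|h_i-h_j|\leq|e_i-e_j|+\delta$. The function $h(e)\coloneqq\min_j(h_j+|e-e_j|)$ is $1$-Lipschitz on $V$, and $|h-h_j|\leq2\delta$ on $S_j$. By the divergence theorem, $k\int h(e)e\,\D\sigma(e)$ is the mean value of $\nabla h$ over the unit ball, so its norm is at most $1$. Hence $|\sum_jh_jb_j|\leq1+2k\delta$, that is, $\lip\varphi(x)\leq1+2k\delta$.

Put $G\coloneqq A\circ\varphi$. The form $(1+2k\delta)^2|A^*\xi|^2$ shows that $\QDis[G](x)\leq1+2k\delta$. For $a\coloneqq A^*\xi_l\in V$ we have $a=k\int\langle a,e\rangle e\,\D\sigma(e)$, so
\[
\D(\xi_l\circ G)(x)-\D(\xi_l\circ F)(x)=k\sum_j\int_{S_j}\langle a,e\rangle\big(w_{p_j}(x)-e\big)\,\D\sigma(e).
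\]
This vector has norm at most $2k\delta\|\xi_l\|$. Thus $G$ is suitable when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:FlexCAT}]
We verify \eqref{eq:Meas} with $\lambda=1$. Below, $c$ denotes constants that depend only on $E$ and the basis. Fix $\e>0$. Choose disjoint compact subsets $C_1,\dots,C_m$ of the first $m$ sets in \eqref{eq:Good} whose union has measure greater than $1-\e$. Put $R_i\coloneqq F-G_i$. Applying (S3) to the coordinates, we find Lipschitz maps $R_{i,k}$ that converge to $R_i$ in $L^2(\mu)$ and satisfy
\begin{equation}\label{eq:Relax}
\limsup_{k\to\infty}\int_C\lip R_{i,k}\,\D\mu\leq c\int_C|\D R_i|\,\D\mu\qquad\text{for every Borel set $C$}.
\end{equation}
Take disjoint bounded open sets $O_i\supseteq C_i$ with $\sum_i(1+\Lip R_i)\mu(O_i\setminus C_i)<\e$. Take Lipschitz functions $\chi_i\colon\X\to[0,1]$ that are supported in $O_i$ and equal $1$ near $C_i$. The Lipschitz maps
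\[
G^k\coloneqq F+\sum_{i=1}^m\chi_i(R_{i,k}-R_i)
\]
converge to $F$ in $L^2(\mu)$. We estimate $(\QDis[G^k]-1)_+$ in three regions.

Near $C_i$ we have $G^k=G_i+R_{i,k}$, so on $C_i$ this quantity is at most $\e+c\lip R_{i,k}$. On $O_i\setminus C_i$ it is at most
\[
c\big(1+\Lip R_i+\lip R_{i,k}+\|R_{i,k}-R_i\|\Lip\chi_i\big).
\]
Near any other point we have $G^k=F$, so the quantity is at most $c$ there, and these points form a set of measure less than $\e$. We integrate, using \eqref{eq:Relax} together with $|\D R_i|<\e$ on $C_i$ and $|\D R_i|\leq c\Lip R_i$ elsewhere. This gives $\limsup_k\int J_{G^k}\,\D\mu\leq c\e$, and Lemma \ref{lem:Minimax} applies.
\end{proof}

\subsection{Main characterizations}
It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{theo:Hilb}]
Let $Z$ be a ball in $S$, and let $f\colon S\to\R^N$ satisfy $\Lip f<1$. By the Kirszbraun theorem, $f$ extends to a map $T$ on the Hilbert space with the same Lipschitz constant. Apply Proposition \ref{prop:Red} with the inclusion as $\Phi$. Since $\pull_{\Phi,r}\geq\rho$, this shows that $\Def$ is removable for $(S,N)$. If $N\geq2d+1$, then $\Fib$ is removable by Proposition \ref{prop:Fib}. Proposition \ref{prop:Baire} now gives all the assertions.
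\end{proof}

The counterpart of this theorem for length spaces is as follows.

\begin{theo}\label{theo:Final}
Let $\X$ be a $1$-flexible proper length space with $\Hm^{d+1}(\X)=0$, and let $N\geq d$. Every map $\X\to\R^N$ with Lipschitz constant less than $1$ is a uniform limit of path-isometries, which can be taken injective if $N\geq2d+1$. Moreover, $\X$ admits a path-isometric closed embedding into $\R^{2d+1}$.
\end{theo}
\begin{proof}
By Propositions \ref{prop:Baire} and \ref{prop:Fib}, we only need to show that $\Def$ is removable. Let $Z$ be a ball and let $\Lip f<1$. For $\Lambda>1$ and $\e>0$, take $\Phi$ and $r$ from Proposition \ref{prop:Euclid}. Apply Proposition \ref{prop:Red} with $T(v',v'')\coloneqq v'/\Lambda$. We get a $1$-Lipschitz map $f'\colon Z\to\R^N$ and $r'>0$ with
\[
\|f'-\Lambda^{-2}f\|_Z<2\e,\qquad\pull_{f',r'}\geq\Lambda^{-1}\rho-2\e.
\]
As $\Lambda\to1$ and $\e\to0$, both $\|f'-f\|_Z$ and $\Def_Z(f')$ tend to zero.
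\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:Equiv}]
Each of II) and III) implies I). For path-isometries, the converse follows from Proposition \ref{prop:FlexHilb} and Theorem \ref{theo:Final}. Now let $\varphi$ be a BLD map into a Hilbert space. It is Lipschitz because $\X$ is a length space. By \eqref{eq:Eta}, $\varphi_\eta$ is a BLD homeomorphism onto a boundedly compact set $S$, and $\Hm^{d+1}(S)=0$. Compose it with the maps given by Theorem \ref{theo:Hilb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:Nash}]
The space is $1$-flexible, by Proposition \ref{prop:FlexCAT} in the first case and by Proposition \ref{prop:FlexDim} with $d=1$ in the second. Apply Theorem \ref{theo:Final}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:Gauge}]
We may assume $\diam\X>0$. Choose $b$ with $\omega(\diam\X)<b<1/\sqrt d$. Choose positive numbers $c_0,c_1,\dots$ with $\sum_kc_k^2\leq1$ and $c_1b\geq\omega(\diam\X)$. Then choose $r_1>r_2>\dots$ tending to zero with $\omega(r_k)\leq c_{k+1}b$.

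By Proposition \ref{prop:FlexDim}, we may apply Proposition \ref{prop:Euclid} with $Z=\X$, $f=0$, $\Lambda\in(\sqrt d,1/b)$, and $\e=(1-b\Lambda)r_k$. This gives $1$-Lipschitz maps $\Phi_k$ into Euclidean spaces such that
\[
\Len(\Phi_k\circ\gamma)\geq\Lambda^{-1}(\diam\gamma-\e)\geq b\diam\gamma\qquad\text{whenever $\diam\gamma\geq r_k$}.
\]
Translate them so that $\Phi_k(o)=0$. With $Y$ from \eqref{eq:Y}, the map $\Phi\coloneqq(c_0Y,c_1\Phi_1,c_2\Phi_2,\dots)$ is a $1$-Lipschitz embedding into a Hilbert space. For a nonconstant curve $\gamma$, let $k$ be the least index with $\diam\gamma\geq r_k$. Then
\[
\Len(\Phi\circ\gamma)\geq c_kb\diam\gamma\geq\omega(\diam\gamma)\diam\gamma.
\]
It remains to compose $\Phi$ with the maps that Theorem \ref{theo:Hilb} gives for $S=\Phi(\X)$.
\end{proof}

\begin{rem}\label{rem:Sharp}
Give $[0,1]^d$ the $\ell_\infty$ metric, and let $f$ be a $1$-Lipschitz map from it into a Euclidean space. Averaging $|Df(v)|^2\leq1$ over $v\in\{\pm1\}^d$ gives $\sum_i|\partial_if|^2\leq1$ a.e. If \eqref{eq:Gauge} holds, then the unit segments parallel to the $i$-th axis give $\omega(1)\leq\int|\partial_if|$. Hence $\omega(1)\leq1/\sqrt d$, so the range of $\omega$ in Theorem \ref{theo:Gauge} cannot extend beyond $1/\sqrt d$.
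\end{rem}

\end{document}
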